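# Janossy kernels for infinite configurations: coupled random matrices and non-Hermitian determinantal processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soshnikov showed that, for a finite chain of coupled random matrices, one kernel gives both the Janossy densities in a set and the correlation functions outside it when the set is empty. We construct such a kernel for every determinantal process satisfying a mild boundedness condition, every Borel set, and almost every configuration observed in that set, finite or infinite. No symmetry, trace-class or invertibility assumption is made. We deduce a necessary and sufficient condition for the conditional laws to be determinantal. We verify it for scaling limits of coupled matrices, including the extended Airy and sine processes. This extends the conditioning theorem of Bufetov, Qiu and Shamov to non-Hermitian kernels.

## 1. Introduction

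### 1.1. Known results

Let $E=\{1,\dots,M\}\times S$ carry a measure $\mu$. A *finite chain* has $n$ particles on each of the $M$ floors, with density proportional to
$$\det f_i(x^1_j)\ \prod_{l<M}\det g(x^l_i,x^{l+1}_j)\ \det\phi_j(x^M_i).$$
Here $f$ is a column of $n$ functions on floor $1$, $\phi$ is a row of $n$ functions on floor $M$, and $g$ is a kernel from each floor to the next. All are bounded, integrable, and extended by zero. For a bounded function $w$ on $E$, with products denoting integration against $\mu$, put
$$g^w=g+gwg+gwgwg+\cdots,\quad f^w=f+fwg^w,\quad \phi^w=\phi+g^ww\phi,\quad A^w=fw\phi^w,$$
$$K^w(x,y)=-g^w(x,y)+\phi^w(x)(A^w)^{-1}f^w(y).\tag{1}$$
The chain $X$ is determinantal with kernel $K^1$ [EM].

Soshnikov [S], extending the case $M=1$ of [BS], proved the following. Let $w=1_{E\setminus I}$, and suppose $A^1$, $A^w$ and $A^{1-w}$ are invertible. Then the Janossy densities in $I$ are $\mathbb P(X\cap I=\emptyset)\det K^w(x_i,x_j)$. Outside $I$, the same kernel is the correlation kernel of the chain conditioned on $X\cap I=\emptyset$.

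Later work goes in two directions.

* **General kernels, finitely many observed points.** Harnad [H] extended Soshnikov's theorem to general weights $w$. Building on [ST, B], Claeys and Glesner [CG] computed the conditional kernel given a finite, randomly observed part of the configuration, under a trace-class assumption. Claeys and Gideonse [CGi] describe the kernel of discrete multi-time processes conditioned on a finite gap.
* **Hermitian kernels, infinitely many observed points.** Bufetov, Qiu and Shamov [BQS], following the discrete theory of Lyons [L], proved that conditioning on any Borel set preserves the determinantal property. Georgii and Yoo [GY] studied infinite-volume ratios of Janossy densities (Papangelou intensities).

The authors of [BQS] note that they use self-adjointness throughout, and they ask for similar results for more general kernels.

Neither direction covers a scaling limit of coupled matrices in which infinitely many particles are observed. For example, in the extended Airy and sine processes, particles at the same position and different times are positively correlated. No Hermitian kernel allows this.

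### 1.2. Setting

Let $E$ be a complete separable metric space with a $\sigma$-finite Borel measure $\mu$. Let $\mathrm{Conf}$ be the space of subsets of $E$ that are finite in bounded sets. For $x,y\in E^k$ and a kernel $K$, write
$$K\tbinom xy=\det\big(K(x_i,y_j)\big),\qquad K[x]=K\tbinom xx,\qquad K\langle x\rangle=K(x_1,x_2)K(x_2,x_3)\cdots K(x_k,x_1).$$
We call $K\langle x\rangle$ a *cyclic product*. Principal minors are polynomials in cyclic products. Put $\theta^\otimes(x)=\prod_i\theta(x_i)$, and let $X^{(k)}$ be the set of ordered $k$-tuples of distinct points of $X$.

Throughout, $X$ is a point process with correlation functions $K[x]$ with respect to $\mu$. The kernel $K:E^2\to\mathbb C$ is measurable and satisfies
$$|K(x,y)|\le a(x)a(y)\quad\text{for some measurable }a:E\to[1,\infty).\tag{B}$$
No integrability of $a$ is required. Thus (B) holds whenever $K$ is bounded on each $E_j\times E_j$ for some Borel sets $E_j\uparrow E$. This covers all kernels on countable sets and all locally bounded kernels on $\sigma$-compact spaces. It also holds, up to null sets, for Hermitian locally trace-class kernels and for finite chains (Section 7). Fix a measurable $r:E\to(0,\frac12]$ with $\int ra^2\,d\mu<\infty$.

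Let $\theta:E\to[0,1]$ be measurable. As in [CG], observe each point $x\in X$ independently with probability $\theta(x)$. Let $Y$ be the observed configuration, $Q$ its law, and $Z=X\setminus Y$. The main case is $\theta=1_W$, for which $Y=X\cap W$. Define a measure on $E^k\times\mathrm{Conf}$ by
$$\int h\,dC_k^\theta=\mathbb E\sum_{x\in X^{(k)}}h(x,Y\setminus x).$$
Then $C_0^\theta=Q$. Independence of the observations gives
$$\mathbb E\sum_{x\in Y^{(k)}}h(x,Y\setminus x)=\int h\,\theta^\otimes\,dC_k^\theta,\qquad \mathbb E\sum_{x\in Z^{(k)}}h(x,Y)=\int h\,(1-\theta)^\otimes\,dC_k^\theta.\tag{2}$$

The **relative Janossy density** $j_k(x\mid\xi)$ is the density of the absolutely continuous part of $C_k^\theta$ with respect to $\mu^k\otimes Q$.

To interpret it, suppose $\theta=1_W$ and $X\cap W$ is finite. For $x\in W^k$, it is the ratio of the Janossy densities of $\xi\cup x$ and $\xi$. For $x\in(E\setminus W)^k$, it is the correlation function given $X\cap W=\xi$. The definition remains meaningful when $\xi$ is infinite.

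When $\int|\vartheta|a^2\,d\mu<\infty$, the Fredholm minors are
$$D_\vartheta\tbinom xy=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{E^m}K\tbinom{x\ u}{y\ u}\,\vartheta^\otimes(u)\,d\mu^m(u).$$
We write $D_\vartheta[x]=D_\vartheta\binom xx$, and simply $D_\vartheta$ when $k=0$.

### 1.3. Results

Give each observed point $y\in\xi$ an independent exponential clock $T_y$ of rate $r(y)$. Set
$$\xi_t=\{y\in\xi:T_y\le t\},\qquad \theta_t=\theta\,(1-e^{-tr}),\qquad R_t(x,y)=\frac{D_{\theta_t}\binom{x\ \xi_t}{y\ \xi_t}}{D_{\theta_t}[\xi_t]}.\tag{3}$$
We will see that almost surely, for all $t$, the set $\xi_t$ is finite and the denominator is positive. Put $R_t=0$ where this fails.

**Theorem 1 (Janossy kernel).** *Assume* (B), *and let $\theta$ be arbitrary. There is a jointly measurable function $R^\xi(x,y)$ on $\mathrm{Conf}\times E\times E$ such that, for every $k\ge1$ and $\mu^k\otimes Q$-almost every $(x,\xi)$,*
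$$j_k(x\mid\xi)=\det\big(R^\xi(x_i,x_j)\big)_{i,j=1}^k\tag{4}$$
*and*
$$R^\xi\langle x\rangle=\lim_{t\to\infty}R_t\langle x\rangle\quad\text{for almost every choice of the clocks.}\tag{5}$$
*For a finite chain, assuming only that $A^1$ is invertible, one may take*
$$R^\xi(x,y)=\frac{\Delta_{1-\theta}\binom{x\ \xi}{y\ \xi}}{\Delta_{1-\theta}\binom\xi\xi},\qquad \Delta_w\tbinom xy=\det\begin{pmatrix}A^w&f^w(y_j)\\-\phi^w(x_i)&-g^w(x_i,y_j)\end{pmatrix}.\tag{6}$$

For $\theta=1_I$ and $\xi=\emptyset$, formula (6) is Soshnikov's kernel (1).

Call $X$ **regular** if $C_1^1\ll\mu\otimes\nu$ for some probability measure $\nu$ on $\mathrm{Conf}$. In other words, almost all one-point reduced Palm measures are absolutely continuous with respect to one common measure. That measure need not be the law of $X$, so number-rigid processes are not excluded.

**Theorem 2 (conditioning).** *Assume* (B).

*(a) Fix $\theta$. For $Q$-almost every $\xi$, the law of $Z$ given $Y=\xi$ is determinantal with respect to $\mu$ if and only if its correlation measures are absolutely continuous. In that case $(1-\theta(x))R^\xi(x,y)$ is a correlation kernel.*

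*(b) These conditional laws are almost surely determinantal with respect to $\mu$ for every $\theta$ if and only if $X$ is regular.*

The rule of Borodin and Soshnikov therefore survives conditioning on an infinite configuration.

**Corollary 3.** *Let $X$ be regular, let $W,I$ be disjoint Borel sets, and take $\theta=1_{W\cup I}$. Put $p(\xi)=\mathbb P(X\cap I=\emptyset\mid X\cap W=\xi)$. For almost every $\xi$ with $p(\xi)>0$, the Janossy densities in $I$ given $X\cap W=\xi$ are $p(\xi)R^\xi[x]$. On $E\setminus(W\cup I)$, the same $R^\xi$ is the correlation kernel given $X\cap W=\xi$ and $X\cap I=\emptyset$.*

**Theorem 4 (regular processes).** *The process $X$ is regular in each of the following cases.*

*(a) $E$ is countable, or $X$ is almost surely finite.*

*(b) $E$ is locally compact, $\mu$ is Radon, and $K$ is a Hermitian, locally trace-class, positive contraction.*

*(c) $X$ is a scaling limit of coupled matrices in the following sense. Let $H_1,\dots,H_M$ be Hermitian $N\times N$ matrices with density proportional to*
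$$\exp\operatorname{Tr}\Big(-\sum_lV_l(H_l)+\sum_{l<M}\kappa_lH_lH_{l+1}\Big).$$
*Put $X_N=\{(l,x):\lambda_l+s_lx\in\operatorname{spec}H_l\}$ in $E=\{1,\dots,M\}\times\mathbb R$, with Lebesgue measure. The data $V_l\in C^2$, $\kappa_l,\lambda_l\in\mathbb R$ and $s_l>0$ may depend on $N$. Assume that*

* *$X_N\to X$ in law;*
* *$s_l^2V_l''(\lambda_l+s_lx)$ is bounded above, uniformly in $N$ and locally uniformly in $x$;*
* *the random variables $\sum_{(l,x)\in X_N}(1+x^2)^{-1}$ are tight.*

*(d) $X$ is the extended Airy or extended sine process at finitely many times.*

In particular, the extended Airy and sine processes remain determinantal after conditioning on any Borel set. So does every determinantal process on a countable set. Regularity is not automatic: Section 6 gives an infinite chain with a continuous kernel for which it fails.

Case (b) recovers the determinantal property proved in [BQS]. That paper also obtains local trace-norm convergence of the Hermitian conditional kernels. We claim no operator bounds for $R^\xi$.

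**Method.** The proof in [BQS] shows that the conditional kernels form a convergent martingale. Without symmetry, their entries can diverge. For example, on $\{p,q\}\cup\mathbb N$ let $K=\frac12$ on the diagonal, $K(p,j)=K(j,q)=1$ for $j\in\mathbb N$, and $K=0$ elsewhere. This kernel describes independent fair coins. After conditioning on the sites $1,\dots,n$, its $(p,q)$ entry is a random walk with steps $\pm2$.

We therefore use martingales only for principal minors. Revealing points in continuous time, as in the localization schemes of [CE], makes all jumps of the kernel have rank at most one. An integrality theorem of Lin and Sturmfels [LS] then forces the cyclic products to converge. Finally, we rebuild a measurable kernel from their limits.

## 2. Finitely many observed points

By Hadamard's inequality, $|K\binom xy|\le k^{k/2}a^\otimes(x)a^\otimes(y)$. Hence the Fredholm series converge absolutely, and $D_{z\vartheta}\binom xy$ is entire in $z$. The next lemma is classical. We include the proof because we use it pointwise and without trace-class assumptions.

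**Lemma 5.** *Let $0\le\vartheta\le1$ and $\int\vartheta a^2d\mu<\infty$.*

*(a) Suppose $D_\vartheta\ne0$, and put $G(x,y)=D_\vartheta\binom xy/D_\vartheta$ for $x,y\in E$. Then $D_\vartheta\binom xy=D_\vartheta\,G\binom xy$ for all $x,y\in E^k$.*

*(b) Let $\Lambda_\vartheta=\sum_m\frac1{m!}(\vartheta\mu)^m$, viewed as a measure on finite configurations. For $k\ge0$,*
$$C_k^\vartheta(dx,d\xi)=D_\vartheta[x,\xi]\,\mu^k(dx)\,\Lambda_\vartheta(d\xi).$$

*Proof.* (a) Replace $\vartheta$ by $z\vartheta$, where $|z|\int\vartheta a^2d\mu<1$, and expand every determinant over permutations. The resulting sum converges absolutely. A permutation splits into $k$ paths from the $x_i$ to the $y_j$ and a permutation of the remaining integration variables. Summing gives
$$D_{z\vartheta}\tbinom xy=D_{z\vartheta}\,G_z\tbinom xy,\qquad G_z=\sum_{p\ge0}z^pK(\vartheta K)^p.\tag{7}$$
Thus $D_{z\vartheta}^{k-1}D_{z\vartheta}\binom xy=\det\big(D_{z\vartheta}\binom{x_i}{y_j}\big)$ for small $z$. Both sides are entire, so the identity holds at $z=1$.

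(b) The observed configuration $Y$ has finite expected size. For a finite set $\eta$, inclusion–exclusion gives
$$h(x,\eta)=\sum_{m,p\ge0}\frac{(-1)^p}{m!\,p!}\sum_{(v,u)\in\eta^{(m+p)}}h(x,\{v_1,\dots,v_m\}).$$
Take $|h|\le r^\otimes(x)$ and $\eta=Y\setminus x$. Sum over $x\in X^{(k)}$ and take expectations. The tuples $(x,v,u)$ have intensity $K[x,v,u]\vartheta^\otimes(v)\vartheta^\otimes(u)$, and Hadamard's bound justifies exchanging sums and integrals. The sum over $p$ produces $D_\vartheta[x,v]$. ∎

## 3. Two lemmas on cyclic products

We use the following result of Lin and Sturmfels [LS, Section 2].

> For a generic square matrix $(A_{ij})$, each cyclic product $A_{i_1i_2}\cdots A_{i_mi_1}$ with distinct indices is a root of a monic polynomial whose coefficients are polynomials in the principal minors.

**Lemma 6.** *Let $A(t)$, $t\ge0$, be a right-continuous path of complex $k\times k$ matrices with left limits. Suppose it has finitely many jumps on bounded intervals, each of rank at most one. If all principal minors converge as $t\to\infty$, then all cyclic products converge.*

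*Proof.* At each jump time $\tau$, insert the line segment from $A(\tau-)$ to $A(\tau)$. Since the jump has rank at most one, every minor is affine along this segment. We obtain a continuous path whose principal minors still converge.

Along this path, a cyclic product is a continuous root of a monic polynomial of fixed degree whose coefficients converge. Take arbitrarily small disjoint discs about the distinct roots of the limiting polynomial. The cyclic product eventually stays in their union, and by continuity it stays in one of them. Hence it converges. ∎

**Lemma 7.** *Let $(\Omega,P)$ be a probability space, and let $R_n(\omega;x,y)$ be jointly measurable kernels. Suppose that, for each $k$, $R_n\langle x\rangle$ converges for almost every $(\omega,x)\in\Omega\times E^k$. Then there is a jointly measurable kernel $R$ such that, for each $k$, $R\langle x\rangle=\lim_nR_n\langle x\rangle$ almost everywhere.*

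*Proof.* Only the null sets of $\mu$ matter, so assume $\mu$ is a probability measure. Let $x_1,\dots,x_k,u_1,u_2,\dots$ be independent samples from $\mu$, independent of $\omega$.

A *walk* is a cyclic word in these symbols, with repetitions allowed. Its $R_n$-weight is the product of $R_n$ over its steps. This weight factors into cyclic products without repeated symbols. So, almost surely, it converges for every walk $\gamma$. Denote the limit by $c(\gamma)$, and set $c(\gamma)=0$ where no limit exists.

*Replacement.* Almost surely the following holds: if $c(\gamma)\neq0$ and $i\le k$, then the symbols $x_l$, $l\ne i$, can be replaced in $\gamma$ by suitable symbols $u_j$, keeping $c\neq0$.

To see this, fix $i$ and a word $\gamma$ whose $u$-symbols are among $u_1,\dots,u_N$. Condition on $(\omega,x_i,u_1,\dots,u_N)$, and consider the set of values of $(x_l)_{l\neq i}$ for which $c(\gamma)\neq0$. By Fubini's theorem, this set has positive measure almost surely on the event $c(\gamma)\ne0$. In that case, one of the successive disjoint blocks of $k-1$ terms of $u_{N+1},u_{N+2},\dots$ almost surely falls in it. There are only countably many pairs $(i,\gamma)$.

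*The kernel.* For $x\in E$, consider walks in the symbols $x,u_1,u_2,\dots$ that contain $x$ and have $c\neq0$. Let $b(x)$ be the least $j$ such that one of them contains $u_j$, with $b(x)=\infty$ if there is none.

When $b(x)<\infty$, choose the first such walk through $u_{b(x)}$ in a fixed enumeration of words. Cut it by a fixed rule into a path $p_x$ from $u_{b(x)}$ to $x$ and a path $q_x$ back. If $b(x)=b(y)<\infty$, define
$$R(x,y)=\frac{c\big(p_x\,(x\to y)\,q_y\big)}{c(p_yq_y)}.$$
If $b(x)=\infty$, put $R(x,x)=c(x)$. Put $R(x,y)=0$ in all remaining cases. This function is measurable in $(\omega,u,x,y)$. Almost surely $R(x_1,x_1)=c(x_1)$, which settles $k=1$.

*Verification for $k\ge2$.* Suppose first that all $b(x_i)$ are equal and finite. The walks $p_{x_i}(x_i\to x_{i+1})q_{x_{i+1}}$ together have the same steps as the walks $p_{x_i}q_{x_i}$ and the cycle $x_1\cdots x_k$. Multiplying their weights and taking limits gives $R\langle x\rangle=c(x_1\cdots x_k)$.

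Next we show that this case occurs whenever $c(x_1\cdots x_k)\ne0$. Replacement gives $b(x_i)<\infty$ for every $i$. Splice $p_{x_l}q_{x_l}$ into the cycle at $x_l$. The resulting walk has $c\ne0$ and contains both $x_i$ and $u_{b(x_l)}$. Replacement now gives $b(x_i)\le b(x_l)$. Since $i,l$ were arbitrary, all these numbers agree.

In every other case, therefore, $c(x_1\cdots x_k)=0$. Also $R\langle x\rangle=0$ by definition, unless all the $x_i$ coincide. If they coincide, both quantities equal $c(x_1)^k$.

By Fubini's theorem, one can fix a sequence $u$ that works for all $k$. ∎

## 4. Proof of Theorem 1

We prove (4) and (5) here, and (6) in Section 7. Write $D_t$ for $D_{\theta_t}$. Since $\theta_t\le tr$, each $D_t\binom xy$ is defined and continuous in $t$. Also $\mathbb E|\xi_t|\le t\int ra^2d\mu<\infty$.

**Step 1. Almost surely $D_t[\eta]>0$ for all $t\ge0$ and all finite $\eta\subset X$.**

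Lemma 5(b), evaluated at $\xi=\emptyset$, gives
$$\int_BD_t[x]\,d\mu^k(x)=\mathbb E\sum_{x\in X^{(k)}\cap B}\ \prod_{z\in X\setminus x}(1-\theta_t(z))\tag{8}$$
for Borel $B\subset E^k$. The product is at least $\exp(-t\sum_{z\in X}r(z))$, which is almost surely positive. Taking $B=\{D_t[x]=0\}$ shows that almost surely $D_t[x]>0$ for all $x\in X^{(k)}$ and all integers $t\geq0$.

The right side of (8) is nonincreasing in $t$. Using rational times and continuity, we see that $t\mapsto D_t[x]$ is real and nonincreasing for $\mu^k$-almost every $x$. Almost surely, no tuple of $X$ lies in the exceptional null set. This proves the claim, including for $k=0$.

**Step 2. Almost surely, for every $x\in E^k$, the path $(R_t(x_i,x_j))$ has the regularity required in Lemma 6.**

The clocks are distinct, and only finitely many ring in a bounded interval. Between rings, $R_t$ is continuous in $t$. By Step 1 and Lemma 5(a), $R_t$ is the Schur complement of the kernel $D_t\binom xy/D_t$ with respect to $\xi_t$. Thus, when the clock of $z$ rings at time $\tau$,
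$$R_\tau(x,y)=R_{\tau-}(x,y)-\frac{R_{\tau-}(x,z)R_{\tau-}(z,y)}{R_{\tau-}(z,z)},$$
where $R_{\tau-}(z,z)=D_\tau[\xi_\tau]/D_\tau[\xi_{\tau-}]>0$. This jump has rank at most one.

**Step 3. Almost everywhere, $R_t[x]\to j_k(x\mid\xi)$.**

We use the Andersen–Jessen theorem [HS, §20]. Given two finite measures and a filtration, take on each $\sigma$-field the density of the absolutely continuous part of the first measure with respect to the second. These densities form a nonnegative supermartingale. Along integer times, they converge almost everywhere to the corresponding density on the generated $\sigma$-field.

Let $\widehat C_k$ and $\widehat Q$ be obtained from $C_k^\theta$ and $Q$ by attaching clocks to $\xi$. Attaching extra randomness to two measures by the same Markov kernel does not change the density of the absolutely continuous part. So this density, for $\widehat C_k$ with respect to $\mu^k\otimes\widehat Q$, is $j_k(x\mid\xi)$.

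Let $\mathcal F_t$ be generated by $x$, $\xi_t$ and the clocks of the points of $\xi_t$. These $\sigma$-fields increase and generate the full $\sigma$-field. The images of our two measures under $(x,\xi_t)$ are $C_k^{\theta_t}$ and $\mu^k\otimes C_0^{\theta_t}$. Under both measures, given $(x,\xi_t)$, the clocks of $\xi_t$ are independent exponentials conditioned to be at most $t$. Hence, by Lemma 5, the density on $\mathcal F_t$ is
$$\frac{D_t[x,\xi_t]}{D_t[\xi_t]}=R_t[x].$$

Multiply both measures by $r^\otimes(x)$ to make them finite. Then $R_t[x]$ is a right-continuous nonnegative supermartingale, so it converges almost everywhere as $t\to\infty$ through the reals. The Andersen–Jessen theorem identifies its limit as $j_k$.

**Step 4. Construction of $R^\xi$.**

Apply Step 3 to all subtuples of $x$, and then apply Lemma 6. It follows that $R_t\langle x\rangle$ converges $\mu^k\otimes\widehat Q$-almost everywhere.

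Enumerate $\xi=\{y_1,y_2,\dots\}$ measurably, and write $T_{y_i}=e_i/r(y_i)$ with independent standard exponentials $e_i$. Changing finitely many $e_i$ leaves $\xi_t$ unchanged for all large $t$. By Kolmogorov's zero–one law, for almost every $(x,\xi)$ the limit is almost surely a constant $c_k(x,\xi)$.

By Fubini's theorem, fix one sequence $(e_i)$ for which $R_t\langle x\rangle\to c_k(x,\xi)$ almost everywhere, for all $k$. Lemma 7, with $(\Omega,P)=(\mathrm{Conf},Q)$, gives a measurable kernel with $R^\xi\langle x\rangle=c_k(x,\xi)$. This is (5). Since principal minors are polynomials in cyclic products,
$$R^\xi[x]=\lim_{t\to\infty}R_t[x]=j_k(x\mid\xi).$$
This is (4). ∎

## 5. Conditional laws

We use an elementary fact about $\sigma$-finite measures on a product space $S\times T$.

> **(F)** If $m\ll\alpha\otimes\nu$, and $m(S\times N)=0$ for every $\nu'$-null set $N$, then $m\ll\alpha\otimes\nu'$.

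Indeed, the part of $\nu$ singular to $\nu'$ is carried by such a set $N$, and can be discarded.

**Lemma 8.** *If $X$ is regular, then for every $k$ and $\theta$ there is a finite measure $\nu_k$ with $C_k^\theta\ll\mu^k\otimes\nu_k$.*

*Proof.* Thinning acts only on the configuration coordinate, so it suffices to take $\theta=1$. Fix $i$, and write $x'=(x_l)_{l\ne i}$. Then
$$\int h\,dC_k^1=\int\sum_{x'\in\zeta^{(k-1)}}h(x,\zeta\setminus x')\,C_1^1(dx_i,d\zeta).$$
Since $C_1^1\ll\mu\otimes\nu$, we get $C_k^1\ll\mu(dx_i)\otimes\sigma_i(dx',d\eta)$, where $\sigma_i$ is obtained from $\nu$ by the same summation. This $\sigma_i$ is a countable sum of finite measures, so it can be replaced by an equivalent finite measure.

The measure $m=r^\otimes C_k^1$ is finite and equivalent to $C_k^1$. Let $m_i$ be its marginal on $(x_i,\dots,x_k,\eta)$, and let $m_{k+1}$ be its marginal on $\eta$. By the previous paragraph, $m_i$ is dominated by the product of $\mu(dx_i)$ and a finite measure. By (F), $m_i\ll\mu\otimes m_{i+1}$. Iterating gives $m\ll\mu^k\otimes m_{k+1}$. ∎

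*Proof of Theorem 2.* (a) Let $M_k^\xi$ be the $k$-th correlation measure of $Z$ given $Y=\xi$. By (2),
$$M_k^\xi(dx)\,Q(d\xi)=(1-\theta)^\otimes(x)\,C_k^\theta(dx,d\xi).\tag{9}$$
On a standard Borel space, the Lebesgue decomposition of $M_k^\xi$ with respect to $\mu^k$ can be chosen measurably in $\xi$. By Theorem 1, its absolutely continuous part has density $(1-\theta)^\otimes(x)R^\xi[x]$ for almost every $\xi$. If the singular parts vanish, this is the asserted determinantal formula. The converse is immediate.

(b) Suppose $X$ is regular. By Lemma 8 and (F), the measure (9) is absolutely continuous with respect to $\mu^k\otimes Q$. So the singular parts vanish almost surely, and (a) applies.

Conversely, take $\theta=1-r$. If the conditional laws are determinantal with respect to $\mu$, then the measure (9) with $k=1$ is dominated by $\mu\otimes Q$. Keeping only the event that $Z$ is a single point gives, for $h\ge0$,
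$$\mathbb E\sum_{x\in Z}h(x,Y)\ \ge\ \mathbb E\sum_{x\in X}h(x,X\setminus x)\,r(x)\prod_{z\in X\setminus x}(1-r(z)).$$
The weight on the right is almost surely positive. Hence $C_1^1\ll\mu\otimes Q$. ∎

The conditional correlation measures determine the conditional law. Indeed, if $\int_Ba^2d\mu<\infty$, Hadamard's bound shows that $|X\cap B|$ has all exponential moments. The same then holds conditionally, almost surely.

*Proof of Corollary 3.* Let $Q_W$ be the law of $X\cap W$, and let $\mathcal J_k^\xi$ be the conditional Janossy measure in $I$. On $\{\xi\subset W\}$ we have $Q=pQ_W$. On $I^k\times\{\xi\subset W\}$ we have $C_k^\theta=\mathcal J_k^\xi(dx)Q_W(d\xi)$.

Restrict further to $\{p>0\}$, where $Q$ and $Q_W$ are equivalent. By Lemma 8 and (F), this restriction of $C_k^\theta$ is dominated by $\mu^k\otimes Q$. Theorem 1 then gives $\mathcal J_k^\xi=p(\xi)R^\xi[x]\,\mu^k$. The last assertion follows from Theorem 2. ∎

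## 6. Proof of Theorem 4

**(a)** If $E$ is countable, take for $\nu$ a mixture of the countably many Palm measures. If $X$ is finite, the restriction of $C_1^1$ to configurations of size $m$ is bounded by $\frac1{m!}K[x,v]\,\mu(dx)\mu^m(dv)$. Hence $C_1^1\ll\mu\otimes\Lambda_1$.

**(b)** Write $K(x,y)=\sum_i\varphi_i(x)\overline{\varphi_i(y)}$, where the $\varphi_i$ are the images of an orthonormal basis under $K^{1/2}$. For a unit vector $v\in\ell^2$, put $\varphi_v=\sum v_i\varphi_i$. The kernel $K-\varphi_v\otimes\overline{\varphi_v}$ is a positive contraction, so it defines a determinantal law $P_v$. By [ST], almost every reduced Palm measure has this form, with $v_i=\overline{\varphi_i(x)}/\sqrt{K(x,x)}$.

For an event $\mathcal A$, put $q_{\mathcal A}(v)=\|v\|^2P_{v/\|v\|}(\mathcal A)$. Determinants are affine in a rank-one perturbation. So the Fredholm series shows that $q_{\mathcal A}$ is a Hermitian quadratic form when $\mathcal A$ is the event that a relatively compact set is empty. By Dynkin's lemma, this holds for every event.

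Since $0\le q_{\mathcal A}(v)\le\|v\|^2$, the form vanishes identically if it vanishes on the standard basis $(\delta_i)$. Hence every $P_v$ is dominated by $\sum_i2^{-i}P_{\delta_i}$.

**(c)** We show that the Campbell measure is almost dominated by an average of its own translates.

Fix a floor $l$ and $L>0$. Let $x$ be one rescaled eigenvalue on that floor. Let $\eta$ consist of all the others, and let $\eta_l$ be its part on floor $l$. By Weyl's integration formula, the joint density has the form
$$p(x,\eta)=e^{-U(x)}\prod_{y\in\eta_l}(x-y)^2\ \Psi(x,\eta),\qquad U(x)=V_l(\lambda_l+s_lx).$$
Up to a factor independent of $x$, the function $\Psi$ is an integral over unitary matrices of exponentials of real affine functions of $x$. It is therefore log-convex in $x$.

Choose $\alpha\ge0$, independent of $N$, with $U''\le\alpha$ on $[-L-1,L+1]$. Put
$$\Sigma(x,\eta)=\sum_{y\in\eta_l}(x-y)^{-2},\qquad \delta_\varepsilon=\min\{1,\varepsilon^2(\alpha+\Sigma)\}.$$
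For $|x|\le L$ and $0\le s\le\varepsilon\le1$, the arithmetic–geometric mean inequality gives
$$\frac{p(x+s,\eta)+p(x-s,\eta)}2\ \ge\ p(x,\eta)\,e^{-\alpha s^2/2}\prod_{y\in\eta_l}\Big|1-\frac{s^2}{(x-y)^2}\Big|\ \ge\ (1-\delta_\varepsilon)\,p(x,\eta).\tag{10}$$

Let $\mathcal N$ be the space of locally finite counting measures on $E$, with the vague topology. Choose a continuous, compactly supported $\psi\ge0$ on floor $l$, with $\psi\ge1$ on $[-L-1,L+1]$. Define a measure $m_N$ on $[-L-1,L+1]\times\mathcal N$ by
$$m_N(h)=\mathbb E\sum_{\substack{(l,x)\in X_N\\|x|\le L+1}}h(x,X_N\setminus x)\exp\Big(-\sum_{y\in X_N\setminus x}\psi(y)\Big).\tag{11}$$
Define $m$ in the same way from $X$. If the outer sum has $j$ terms, their weights add up to at most $je^{1-j}\le1$.

Let $0\le h\le1$ be continuous and vanish for $|x|\ge L$. Put
$$h_\varepsilon(x,\eta)=\frac1{2\varepsilon}\int_{-\varepsilon}^{\varepsilon}h(x+s,\eta)\,ds.$$
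The weight in (11) depends only on $\eta$. So integrating (10) and averaging over $s\in[0,\varepsilon]$ gives
$$m_N(h)\le m_N(h_\varepsilon)+\beta(\varepsilon),\qquad \beta(\varepsilon)=\sup_N\mathbb E\min\{1,\varepsilon^2(\alpha+\Sigma_N^*)\}.\tag{12}$$
Here $\Sigma_N^*$ is the maximum of $\Sigma(x,X_N\setminus x)$ over the particles of floor $l$ in $[-L,L]$, or zero if there are none.

The variables $\Sigma_N^*$ are tight. The terms with $|y|>L+1$ contribute at most $C_L\sum_y(1+y^2)^{-1}$, which is tight by assumption. The other terms contribute at most $\sum_{x\neq y}\psi(x)\psi(y)(x-y)^{-2}$, summed over pairs of particles on floor $l$. This functional is finite and continuous at simple configurations, and $X$ is simple, so it converges in law. Consequently $\beta(\varepsilon)\to0$ as $\varepsilon\to0$.

For both $h$ and $h_\varepsilon$, the sum in (11) is a bounded continuous function on $\mathcal N$. Letting $N\to\infty$ in (12) yields
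$$m(h)\le m(h_\varepsilon)+\beta(\varepsilon).$$
Both $h\mapsto m(h)$ and $h\mapsto m(h_\varepsilon)$ are finite Borel measures on $(-L,L)\times\mathcal N$. By approximation in $L^1$ of their sum, the inequality extends to indicators $h=1_B$ of Borel subsets of this space.

Let $\nu$ be the configuration marginal of $m$. If $B$ is null for $dx\otimes\nu$, then $h_\varepsilon(\cdot,\eta)\equiv0$ for $\nu$-almost every $\eta$. Thus $m(B)\le\beta(\varepsilon)$ for every $\varepsilon$, and $m(B)=0$.

The weights in (11) are positive, so $C_1^1\ll dx\otimes\nu$ over $\{l\}\times(-L,L)$. Taking a mixture of these measures $\nu$ over all floors and all integers $L$ proves regularity.

**(d)** Consider the stationary Hermitian Ornstein–Uhlenbeck process at times $\tau_1<\dots<\tau_M$. Put $q_l=e^{-(\tau_{l+1}-\tau_l)}$ for $1\le l<M$, and $q_0=q_M=0$. Its law has the form in (c), with
$$V_l(\lambda)=\Big(\frac1{1-q_{l-1}^2}+\frac{q_l^2}{1-q_l^2}\Big)\lambda^2.$$
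The two scalings are as follows.

* At the edge, $\lambda_l=\sqrt{2N}$, $s_l=2^{-1/2}N^{-1/6}$, and time gaps are of order $N^{-1/3}$.
* In the bulk, $\lambda_l=0$, $s_l$ is of order $N^{-1/2}$, and time gaps are of order $N^{-1}$.

After conjugation, the rescaled kernels converge locally uniformly to the extended Airy and sine kernels, which are continuous [AvM, Section 7]. By Hadamard's bound, the processes converge in law. In both scalings $s_l^2V_l''=O(1)$.

It remains to check tightness. Each floor is a GUE, whose one-point function $\rho_N$ is the sum of the squares of the first $N$ Hermite functions. Mehler's formula gives, for $0<\sigma\le1$,
$$\rho_N(\lambda)\le C\sigma^{-1/2}\exp\big(N\sigma-\lambda^2\tanh(\sigma/2)\big).$$
In the bulk, take $\sigma=1/N$. The rescaled density is then bounded.

At the edge, $\lambda=\lambda_l+s_lx$ satisfies $\lambda^2\ge2N-2N^{1/3}|x|$. Since $\sigma/2-\sigma^3/24\le\tanh(\sigma/2)\le\sigma/2$, the exponent is at most $N\sigma^3/12+N^{1/3}|x|\sigma$. Taking $\sigma=N^{-1/3}/(1+|x|)$ bounds the rescaled density by $C'(1+|x|)^{1/2}$.

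In both cases $\mathbb E\sum(1+x^2)^{-1}$ is bounded in $N$, and (c) applies. ∎

**A chain that is not regular.** Let $B$ be standard Brownian motion, with heat kernel $p_t$. Put $t_0=1$ and $t_l=1-2^{-l}$ for $l\ge1$. Let $X=\{(l,B(t_l)):l\ge0\}$, with Lebesgue measure on each floor. By (1) with $n=1$, applied to finitely many floors at a time, $X$ is determinantal with the continuous kernel
$$K(l,x;m,y)=p_{t_m}(y)-1_{t_l<t_m}\,p_{t_m-t_l}(y-x).$$
The floors $l\ge1$ determine the particle on floor $0$, so its conditional intensity is a point mass. The absolute continuity condition in Theorem 2 therefore cannot be dropped.

## 7. Finite chains: proof of (6)

Set $g(x,\cdot)=0$ on the null set where $\int|g(x,z)|\,d\mu(z)=\infty$. In each convolution in (1), bound alternate factors by their suprema and integrate the others. This proves absolute convergence, and it gives (B) with $a(x)=C(1+\int|g(x,z)|\,d\mu(z))$.

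We follow Harnad's argument [H]. Let $0\le\vartheta\le1$, $\int\vartheta a^2d\mu<\infty$, and $w=1-\vartheta$. The telescoping identity $1-w_1\cdots w_p=\sum_i(1-w_i)w_{i+1}\cdots w_p$ gives
$$g^1-g^w=g^1\vartheta g^w,\quad f^1-f^w=f^1\vartheta g^w,\quad \phi^1-\phi^w=g^1\vartheta\phi^w,\quad A^1-A^w=f^1\vartheta\phi^w.$$
When $A^w$ is invertible, substituting these into the four terms of $K\vartheta K^w$ gives $K^w=K+K\vartheta K^w$.

Replace $\vartheta$ by $z\vartheta$ with small $z>0$, and iterate this equation. It shows that $K^{1-z\vartheta}$ is the kernel $G_z$ of (7). By (8) with $k=0$, which holds equally for $z\vartheta$, and Andréief's identity,
$$D_{z\vartheta}=\mathbb E\prod_{x\in X}(1-z\vartheta(x))=\frac{\det A^{1-z\vartheta}}{\det A^1}.$$
Now (7) and the Schur complement formula give
$$D_{z\vartheta}\tbinom xy=\Delta_{1-z\vartheta}\tbinom xy\big/\det A^1.$$
Both sides are entire in $z$, so this holds at $z=1$.

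Take $\vartheta=\theta_t$ and let $t\to\infty$. By dominated convergence, $\Delta_{1-\theta_t}\to\Delta_{1-\theta}$ pointwise. Since $\xi$ is finite, $\xi_t=\xi$ for large $t$. In particular, the law of $\xi_t$ converges to $Q$ in total variation. Lemma 5(b) then gives
$$Q(d\xi)=\frac{\Delta_{1-\theta}\binom\xi\xi}{\det A^1}\,\Lambda_\theta(d\xi).$$
So the denominator in (6) is nonzero $Q$-almost surely, and $R_t$ converges pointwise to (6). That kernel therefore satisfies (5), and it satisfies (4) by Step 3 of Section 4. ∎
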